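\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\GL}{\Delta_{\eps,\X_n}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\es}[1]{[\![#1]\!]}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\smallskip\noindent{\bf #1.}}
\newcommand{\partt}[1]{\bigskip\begin{center}{\bf\large PART #1}\end{center}}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\fl}{fill}
\numberwithin{equation}{section}
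\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Lipschitz regularity on sparse data clouds]{Lipschitz regularity of graph Laplacians down to the connectivity and percolation thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the graph Laplacian with bandwidth $\eps$ on $n$ random points of a closed manifold of dimension $m\ge2$. Calder, Garc\'ia Trillos and Lewicka proved that solutions of its Poisson equation are Lipschitz above the scale $\eps$, provided that $n\eps^{m+4}\gtrsim\log n$. We remove this restriction. For kernels such as the indicator function, with high probability, the estimate holds for exactly those $\eps$ for which the graph is connected. On the giant component it survives down to the percolation threshold, with $\eps$ replaced by $\eps^2+\log n/(n\eps^{m-1})$. We also prove an interior estimate, and show that its length scale is optimal below the connectivity regime. The sampling density only needs to be H\"older continuous.
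\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Many learning algorithms act on a data set $\X_n=\{x_1,\dots,x_n\}$ by solving an equation for the graph Laplacian
\begin{equation}\label{GL}
\GL f(x_i)=\frac1{n\eps^{m+2}}\sum_{j=1}^n\eta\Big(\frac{|x_i-x_j|}{\eps}\Big)\big(f(x_i)-f(x_j)\big).
\end{equation}
When the data are sampled from an $m$-dimensional manifold $\M$, one would like the solutions to share the regularity of solutions of elliptic equations on $\M$. The main theorem of Calder, Garc\'ia Trillos and Lewicka \cite{CGL} states that, with probability at least $1-C\eps^{-6m}\exp(-cn\eps^{m+4})$, every $f:\X_n\to\R$ satisfies
\begin{equation}\label{old}
|f(x_i)-f(x_j)|\le C\big(\|f\|_{L^\infty(\X_n)}+\|\GL f\|_{L^\infty(\X_n)}\big)\big(d_\M(x_i,x_j)+\eps\big).
\end{equation}
This requires degrees of order at least $\eps^{-4}\log n$. The graph is already connected when the degrees are of order $\log n$, and it has a giant component when they exceed a constant.

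We cover this entire range. Our estimate reads
\[
|f(x_i)-f(x_j)|\le C\|\GL f\|_{L^\infty(\X_n)}\Big(d_\M(x_i,x_j)+\eps^2+\frac{\log n}{n\eps^{m-1}}\Big),
\]
for $x_i,x_j$ in the giant component. When $\eta(1)>0$, it implies that connectivity is the only obstruction to \eqref{old}. It is also stronger than \eqref{old} for dense graphs, where it resolves $f$ below the scale $\eps$.

\subsection{Consequences for eigenvectors}
An eigenvector with eigenvalue at most $\Lambda$ is shown in \cite{CGL} to have approximate Lipschitz constant $C\Lambda^{m+1}\|f\|_{L^1(\X_n)}$, for $1\le\Lambda\le c/\eps$. We obtain $C\Lambda^{(m+1)/2}\|f\|_{L^1(\X_n)}$, for $1\le\Lambda\le c/\eps^2$ and $n\eps^m\ge C\log n$.

\subsection{Literature perspective}
The closest work beyond \cite{CGL} is that of Armstrong and Venkatraman \cite{AV1,AV2}, which builds on \cite{AS,AD}. They consider a Poisson process in Euclidean space with a fixed, constant, supercritical intensity. They prove a Lipschitz estimate in $L^2$-averaged form above a random scale, and deduce spectral convergence rates. They note that their methods should adapt to manifolds and to variable coefficients, without carrying this out. Their constants depend on the intensity. Their random scale has a tail $\exp(-t^s)$, with a small exponent $s$ whose optimal value they leave open, so a union bound yields the scale $\eps(\log n)^{1/s}$. To reach \eqref{old} we need estimates that are uniform in the intensity, together with the exact scale $\eps(1+\log n/(n\eps^m))$.

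On manifolds, $L^2$ and $H^1$ convergence of eigenvectors is studied in \cite{CG,GLV}, and heat kernel bounds for $n\eps^m\ge C\log n$ appear in \cite{GTG}. These papers do not give Lipschitz estimates on sparse graphs. H\"older regularity on lattice percolation clusters goes back to Barlow \cite{Ba}.

\subsection{Tools and arguments}
We follow the scheme of Avellaneda and Lin \cite{AL}, in the quantitative form of \cite{AS}: approximate by Euclidean harmonic functions at every scale, with summable errors. There are three steps.

First, we prove a H\"older estimate down to the size of the largest defect of the graph. De Giorgi's iteration over shrinking radii is not available at that size. We replace it by one test with the Green function. The level sets of this function are estimated by isoperimetry, in the spirit of \cite{GW,MR}.

Second, we show that cubes of an intermediate size $L$ are usually homogenized. If the degrees are large compared to $L$, this is the law of large numbers. If they are small, the cube can be coupled exactly with a flat one, and we use the resampling idea of Yurinskii \cite{Yu} and Gloria and Otto \cite{GO}. The freedom to choose $L$ closes the gap between these two cases. It also spares us any study of how the effective coefficient depends on the density.

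Third, a div-curl argument of Murat--Tartar type passes from most small cubes to a large one. Counting the exceptional cubes gives the exponential probability that the sharp scale requires.

\section{Setup and main results}

We work under the following hypotheses:
\begin{equation}\label{H1}\tag{{\bf H1}}
\left[\;\mbox{\begin{minipage}{12.6cm}
\begin{itemize}[leftmargin=8mm]
\item[(i)] $\M\subset\R^d$ is a smooth, compact, connected manifold without boundary, of dimension $m\ge2$,
\item[(ii)] $x_1,\dots,x_n$ are independent, with a positive density $\rho\in C^{0,\alpha}(\M)$, $\alpha\in(0,1]$,
\item[(iii)] $\eta$ is nonincreasing, Lipschitz on $[0,1]$, positive on $[0,1)$ and zero on $(1,\infty)$.
\end{itemize}\end{minipage}}\;\right]
\end{equation}
Geodesic distance and balls are written $d_\M$ and $B_\M$. Norms in $L^p(\X_n)$ refer to the empirical measure, and $\osc=\sup-\inf$. The \emph{$r$-graph} joins the points at Euclidean distance at most $r$. Let $\lambda_c\in(0,\infty)$ be the critical intensity for percolation of the $1$-graph of a Poisson process in $\R^m$. We put
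\[
K\doteq n\eps^m,\qquad \ell\doteq\eps^2+\frac{\log n}{n\eps^{m-1}},\qquad \varsigma\doteq n^{-1/m}(\log n)^{2m+1}.
\]

Fix $\lambda_0>\lambda_c$ and $q\ge1$. Lemma \ref{lem:good} provides a number $\theta_0=\theta_0(m,\lambda_0)<1$. Fix any $\theta\in[\theta_0,1]$ with $\eta(\theta)>0$, and let $\CC_n$ be the component of the $\theta\eps$-graph with the most vertices. If $\eta(1)>0$ we take $\theta=1$, and $\CC_n$ is the usual giant component. If $\eta(1)=0$, the parameter $\theta$ discards the vertices that are attached only through negligible weights.

Constants $C,c>0$ depend only on $\M,\rho,\eta,\lambda_0,\theta,q$. The notation $\eps\ll1$ means that $\eps$ is below such a constant.

\subsection{Main results}

\begin{theorem}[Global Lipschitz regularity]\label{thm:global}
Let $\eps\ll1$ and $n\eps^m\min\rho\ge\lambda_0$. With probability at least $1-Cn^{-q}$, for all $f:\X_n\to\R$ and $x_i,x_j\in\CC_n$:
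\[
|f(x_i)-f(x_j)|\le C\|\GL f\|_{L^\infty(\X_n)}\big(d_\M(x_i,x_j)+\ell\big).
\]
\end{theorem}

\begin{theorem}[Interior Lipschitz regularity]\label{thm:int}
Under the same assumptions and with the same probability, for all $f:\X_n\to\R$, $x\in\M$, $r\in(0,1]$ and $x_i,x_j\in\CC_n\cap B_\M(x,r)$:
\[
|f(x_i)-f(x_j)|\le C\Big(\frac1r\osc_{\CC_n\cap B_\M(x,2r)}f+(r+\varsigma)\|\GL f\|_{L^\infty(\X_n\cap B_\M(x,2r))}\Big)\big(d_\M(x_i,x_j)+\eps+\ell\big).
\]
\end{theorem}

For large degrees the probability is exponentially close to one.

\begin{theorem}[Large degrees]\label{thm:dense}
Let $\eps\ll1$. With probability at least $1-C\eps^{-C}\exp(-cn\eps^m)$, we have $\CC_n=\X_n$, and both estimates above hold with $\ell$ replaced by $\eps$ and $\varsigma$ replaced by $0$.
\end{theorem}

The next result determines the exact range of validity on the whole cloud.

\begin{theorem}[Connectivity suffices]\label{thm:conn}
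Assume $\eta(1)>0$. With probability at least $1-Cn^{-q}$, the following are equivalent, simultaneously for all $\eps\ll1$:
\begin{itemize}
\item[(i)] the $\eps$-graph is connected;
\item[(ii)] $|f(x_i)-f(x_j)|\le C\|\GL f\|_{L^\infty(\X_n)}(d_\M(x_i,x_j)+\eps)$ for all $f$ and all $x_i,x_j\in\X_n$.
\end{itemize}
If $\eta(1)=0$, then with the same probability (ii) holds for all $\eps\ll1$ for which the $\theta\eps$-graph is connected.
\end{theorem}

\begin{proposition}[Optimality of the scale]\label{prop:sharp}
Let $\lambda_0/\min\rho\le n\eps^m\le c\log n$. With probability at least $1-Cn^{-q}$, there are $x\in\M$, $r\ge c\ell$ and $f:\X_n\to\{0,1\}$ such that $\GL f=0$ in $B_\M(x,2r)$, and $f(x_i)\ne f(x_j)$ for some $x_i,x_j\in\CC_n\cap B_\M(x,r)$ with $d_\M(x_i,x_j)\le C\eps$.
\end{proposition}

Thus, when $n\eps^m=o(\log n)$, the term $\eps+\ell$ in Theorem \ref{thm:int} cannot be replaced by anything of smaller order.

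\begin{corollary}[Eigenvectors]\label{cor:eig}
On the event of Theorem \ref{thm:dense}, let $1\le\Lambda\le c\eps^{-2}$ and $\|\GL f\|_{L^\infty(\X_n)}\le\Lambda\|f\|_{L^\infty(\X_n)}$. Then, for $p\in[1,\infty)$ and all $x_i,x_j$:
\[
\|f\|_{L^\infty(\X_n)}\le C\Lambda^{\frac m{2p}}\|f\|_{L^p(\X_n)},\qquad |f(x_i)-f(x_j)|\le C\Lambda^{\frac12}\|f\|_{L^\infty(\X_n)}\big(d_\M(x_i,x_j)+\eps\big).
\]
\end{corollary}

\begin{remark}
We prove optimality of $\ell$ for the interior estimate only, and do not claim it for Theorem \ref{thm:global}. We also do not treat $m=1$, where there is no percolation transition.
\end{remark}

\subsection{Outline}
Part 1 introduces a rescaled local model and proves its H\"older regularity. Part 2 contains the homogenization argument and the Lipschitz estimate for that model. Part 3 returns to the manifold.

\partt{1}

\section{The local model and its good sites}\label{sec:model}

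Points of $\Z^m$ are called \emph{sites}. Two sites are \emph{adjacent} if their distance in the sup norm is $1$. Connectedness of sets of sites refers to this relation, and diameters are taken in the sup norm. We write $Q_R(z)$ for the sites within distance $R$ of $z$, and $Q_R=Q_R(0)$. A site $z$ is identified with its \emph{box} $z+[-\frac12,\frac12)^m$, and a set of sites with the union of its boxes.

In Parts 1 and 2 we consider the following model, with parameters $\nu\ge1$, $b\ge10$ and an integer $M\ge20$:
\begin{equation}\label{H2}\tag{{\bf H2}}
\left[\;\mbox{\begin{minipage}{12.6cm}
The vertex set $V$ is a Poisson process on $(\R/M\Z)^m$, extended periodically. The weights are $w_{xy}=\eta(\mathsf r(x,y))$, where $\mathsf r$ is symmetric and periodic. A pair is an \emph{edge} if $\mathsf r\le1$, and a \emph{strong edge} if $\mathsf r\le\theta$.
\end{minipage}}\;\right]
\end{equation}
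The model is \emph{$\delta$-flat} on a set if, on that set, the intensity divided by $\nu$ and the ratio $\mathsf r(x,y)/(b|x-y|)$ lie in $[1-\delta,1+\delta]$. We always assume that it is $\delta_0$-flat everywhere, with $\delta_0\le\frac12$. Edges then have length at most $\frac15$, and almost surely positive weight.

For an edge $xy$, arbitrarily oriented, let $\dd u=u(y)-u(x)$ and $\av u=\frac12(u(x)+u(y))$. Thus $\dd(uv)=\av u\dd v+\av v\dd u$. We put
\[
\es F\doteq\frac1{\nu^2}\sum_{e}w_eF(e),\qquad \EE(u,v)\doteq\es{\dd u\,\dd v},\qquad \LL u(x)\doteq\frac1\nu\sum_yw_{xy}\big(u(x)-u(y)\big),
\]
so that $\EE(u,v)=\nu^{-1}\sum_xv\LL u$ for finitely supported $v$. We write $\EE(u)=\EE(u,u)$, and $\EE(u;U)$ when only edges inside $U$ are counted. The \emph{mass} $\mu(z)$ of a site is the number of points in its box divided by $\nu$.

\subsection{Good sites}
Divide each box into cubical \emph{cells} of side $1/\lceil6b\sqrt m\rceil$. For $\theta\ge\frac12$, points in equal or touching cells are joined by strong edges. A vertex is \emph{long} if its component has diameter at least $\frac12$. Let $W_z$ be the set of long vertices in $Q_3(z)$. The site $z$ is \emph{good} if its box contains a long vertex, every nonempty cell of $Q_5(z)$ has between $\nu/\Gamma$ and $\Gamma\nu$ points, and
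\begin{equation}\label{poinc}
\min_{a\in\R}\frac1\nu\sum_{x\in W_z}(u(x)-a)^2\le\frac\Gamma{\nu^2}\sum_{\text{strong }e\subset Q_5(z)}(\dd u(e))^2\qquad\text{for all }u.
\end{equation}
Otherwise $z$ is \emph{bad}. Goodness depends only on the points and edges in $Q_5(z)$. By \eqref{poinc}, the vertices of $W_z$ are connected by strong edges inside $Q_5(z)$.

We use the following consequence of a theorem of Penrose and Pisztora (\cite{PP}, see \cite[Proposition 10.13]{Pen}). Let $\lambda>\lambda_c$ and $a\in(0,\frac12]$. Then, with probability tending to one as $s\to\infty$, the $1$-graph of a Poisson process of intensity $\lambda$ in a cube of side $s$ has exactly one component of diameter at least $as$.

\begin{lemma}\label{lem:good}
Given $\lambda_0>\lambda_c$ and $p_0\in(0,\frac12)$, there are $\theta_0\in[\frac12,1)$ and $\delta_0,\Gamma,b_0,c>0$ with the following property. To each $\lambda\ge\lambda_0$ one can assign $b\in[10,b_0]$, with $\nu\doteq\lambda b^m\ge1$, so that for $\theta\in[\theta_0,1]$ each site is bad with probability at most $p_*\doteq\min\{p_0,e^{-c\nu}\}$.
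\end{lemma}
\begin{proof}
For $\lambda$ above a large $\lambda_1$, take $b=10$. With probability $1-Ce^{-c\nu}$, every cell of $Q_5(z)$ holds between half and twice its expected number of points. Then all these points are long. The inequality \eqref{poinc} follows by chaining the complete bipartite graphs between touching cells.

Now fix $\lambda_*\in[\lambda_0,\lambda_1]$ and consider the $0$-flat model. For large $b$, with probability at least $1-p_0/4$, the graphs in $Q_5(z)$ and in the box of $z$ each have exactly one component of diameter at least $\frac12$. Choose $\Gamma_*$ and $s>0$ so that, with probability at least $1-p_0/4$, the cube $Q_5(z)$ has at most $\Gamma_*$ points and no pair with $b|x-y|\in[1-s,1+s]$.

If $\lambda$ is near $\lambda_*$ and $\delta_0$ is small, the actual process in $Q_5(z)$ can be coupled to agree with this one with probability at least $1-p_0/4$. On these three events the edges agree as well, and they are all strong if $\theta\ge1-s/2$. Then $W_z$ lies in a strongly connected set of at most $\Gamma_*$ points, so $z$ is good for a large $\Gamma$. We conclude by compactness of $[\lambda_0,\lambda_1]$.
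\end{proof}

From now on the parameters are those of Lemma \ref{lem:good}, with $p_0=p_0(m)$ small. Constants do not depend on $\nu$, on $M$, or on the integer $N$ below.

\subsection{Two geometric conditions}
A \emph{cluster} is a component of the set of bad sites. Let $N_0\le N\le M/10$, where $N_0$ is a large constant. Consider the conditions:
\begin{itemize}[leftmargin=10mm]
\item[(A)] Every connected set of at most $N$ sites contains at most $N/6$ bad sites.
\item[(B)] For every cube $Q$ of radius between $N$ and $100M$ and every $k$, the total mass of any $k$ sites of $Q$, and the total size of any $k$ clusters meeting $Q$, are at most $C\big(k\log(e|Q|/k)+N\big)$.
\end{itemize}

\begin{lemma}\label{lem:AB}
Conditions (A) and (B) hold with probability at least $1-CM^Ce^{-c\nu N}$.
\end{lemma}
\begin{proof}
A cube of radius $200M$ covers each site of the torus boundedly many times. By finite range of dependence, $s$ given sites in such a cube are all bad with probability at most $p_*^{c_ms}$. At most $C_m^s$ connected sets of $s$ sites contain a given site. Here $c_m,C_m$ depend only on $m$. For small $p_0$, condition (A) thus fails with probability at most $M^m(2C_m)^Np_*^{c_mN/6}\le M^me^{-c\nu N}$.

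Under (A), clusters have at most $N/6$ sites. The probability that (A) holds and some $k$ clusters meeting $Q$ have total size $s$ is at most $\binom{|Q|}k(2C_m)^sp_*^{c_ms}\le\binom{|Q|}ke^{-c\nu s}$. By the Poisson tail bound, $k$ given sites have mass at least $s\ge Ck$ with probability at most $e^{-c\nu s}$. Since $\binom{|Q|}k\le(e|Q|/k)^k$ and $\nu\ge1$, we obtain (B) by summing over $s$, $k$ and $Q$.
\end{proof}

Assume (A) in the rest of this section. A connected set $A$ with $|A|\ge N$ is covered by a walk through at most $2|A|$ sites. It is therefore covered by at most $3|A|/N$ connected sets of at most $N$ sites. Hence:
\begin{equation}\label{half}
\text{in a connected set of at least $N$ sites, at least half of the sites are good.}
\end{equation}

\subsection{Holes}
For a finite connected $A\subset\Z^m$, let $\fl A$ be the complement of the infinite component of $\Z^m\setminus A$. Let $\partial A$ be the set of sites in that component which are adjacent to $A$. The set $\partial A$ is connected. This is the theorem of Tim\'ar \cite{Ti} that exterior boundaries of connected sets are connected in any graph whose cycles are generated by triangles. Every coordinate line that meets $\fl A$ also meets $\partial A$. With the Loomis--Whitney inequality, this gives
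\begin{equation}\label{iso}
|\partial A|\ge\max\big\{\diam A,\;|\fl A|^{1-1/m}\big\}.
\end{equation}

For a cluster $\KK$, the set $\partial\KK$ consists of good sites. So if neither of two clusters lies in the fill of the other, their fills are disjoint and nonadjacent. The maximal sets $H=\fl\KK$ are called \emph{holes}, and $\GG$ denotes the complement of their union. We have $\diam H\le N/6$ and $|H|\le C|\KK|^2$, and all sites of $H$ adjacent to $\GG$ belong to $\KK$. The sites of $\GG$ are good. The set $\GG$ is connected, since a path can be diverted along $\partial H\subset\GG$.

It follows that the sets $W_z$, $z\in\GG$, lie in one infinite component $\CC^s$ of the graph of strong edges, and in one component $\CC\supset\CC^s$ of the full graph. A path of diameter greater than $N$ meets a box of $\GG$. Hence all other components, of either graph, have diameter at most $N$.

Functions, equations and energies now refer to $\CC$. For instance, $u$ is \emph{harmonic} in $U$ if $\LL u=0$ on $\CC\cap U$, and \emph{subharmonic} if $\LL u\le0$ there. Put $V_z\doteq\CC\cap Q_1(z)$. If $z$ is good and $V_z\neq\emptyset$, then $W_z=\CC\cap Q_3(z)$. By the maximum principle, the values of a harmonic function in a hole $H$ lie between its extreme values on $\CC\cap\partial H\subset\CC^s$.

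For $z\in\GG$, let $\pi(z)$ be the vertex of $\CC$ in the box of $z$ that is closest to $z$. On a hole $H$, let $\pi$ equal its value at the lexicographically first site of $\partial H$. We write $\bar u\doteq u\circ\pi$, viewed also as a function on $\R^m$ that is constant on boxes. Finally, $|\nabla\bar u|(z)\doteq\osc_{Q_1(z)}\bar u$.

\section{The H\"older estimate}\label{sec:holder}

This section is deterministic. We assume (A) and (B). All cubes have radius at most $100M$, and $R\ge CN$.

\subsection{Energy bounds}

\begin{lemma}\label{lem:box}
Let $z$ be good and $V_z\ne\emptyset$. Suppose that in each box of $Q_3(z)$ the function $u$ is either harmonic or identically zero. Then
\[
\osc_{V_z}u\le C\,\EE(u;Q_5(z))^{1/2}.
\]
If moreover $u\ge0$ on $Q_4(z)$, then $\osc_{V_z}(u\wedge t)\le C\,\EE(u\wedge C_1t;Q_5(z))^{1/2}$ for all $t>0$, with a constant $C_1\ge4$.
\end{lemma}
\begin{proof}
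If $u$ is harmonic at $x\in W_z$, then $u(x)=\sum_yp(x,y)u(y)$, where $p(x,y)=w_{xy}/\sum_{y'}w_{xy'}$ and $y=x$ is included. We have $p\le C/\nu$, and $p(x,y)\ge c/\nu$ for $y$ in the cell of $x$.

Let $a$ be the minimizer in \eqref{poinc} and $e=\EE(u;Q_5(z))^{1/2}$. If $u$ is harmonic at $x\in V_z$, the mean value formula gives $|u(x)-a|\le Ce$. If $u$ vanishes on the cell of $x$, the same bound follows directly from \eqref{poinc}. This proves the first claim, using only values of $u$ in $Q_2(z)$.

For the second claim, let $a$ and $e$ refer to $v=u\wedge C_1t$. We may assume that $e\le ct$ with $c$ small. If $a\ge2t$, then $u$ vanishes on no cell of $W_z$. So $v(x)\ge\sum_yp(x,y)v(y)\ge a-Ce\ge t$ on $V_z$, and the oscillation is zero.

If $a<2t$, every cell of $W_z$ contains a vertex where $u\le3t$. By the lower bound on $p$, the average of $u$ on that cell is at most $Ct$. Hence $u\le C't$ in $Q_2(z)$, with $C'$ independent of $C_1$. Taking $C_1\ge C'$ gives $u=v$ there, and the first argument applies.
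\end{proof}

\begin{lemma}\label{lem:cacc}
There is $\phi:\Z^m\to[0,1]$, equal to $1$ on $Q_R$ and to $0$ outside $Q_{3R/2}$, with the following property. At adjacent sites its values differ by at most $C/R$, and they agree unless one of the sites is in $\GG$. Moreover, if $0\le v\le1$ is subharmonic in $Q_{2R}$, then
\begin{equation}\label{cacc}
\EE(v;Q_R)\le CR^{m-2}.
\end{equation}
\end{lemma}
\begin{proof}
Let $T(z)$ be the least number of steps having an endpoint in $\GG$, among paths from $Q_R$ to $z$. Consider a path that leaves $Q_{3R/2}$. Discard its initial and final portions in holes, and reroute each passage through a hole along the cluster of that hole. This gives a connected set of at least $R/4$ sites, whose good sites are sites of $\GG$ on the original path. By \eqref{half}, $T\ge R/16$ outside $Q_{3R/2}$. Take $\phi=(1-16T/R)_+$.

Masses are bounded near good sites, so $\EE(\phi)\le CR^{m-2}$. Now \eqref{cacc} follows from the identity $\EE(\phi v)=\EE(v,\phi^2v)+\es{v(x)v(y)(\dd\phi)^2}$.
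\end{proof}

The next lemma shows that small sets remain small when the holes are taken into account.

\begin{lemma}\label{lem:ext}
Let $E\subset Q_R$ and $|E|\le\delta R^m$, where $\delta\ge N/R$.
\begin{itemize}
\item[(i)] Both $\sum_E\mu^2$ and the total volume of the holes that meet $E$ or are adjacent to it are at most $C\delta^{1/2}R^m$.
\item[(ii)] If $0\le v\le1$ on $Q_{2R}$ and $\sum_{z\in\GG\cap Q_{2R}}(\osc_{V_z}v)^2\le CR^{m-2}$, then $\sum_E|\nabla\bar v|\le C\delta^{1/4}R^{m-1}$.
\end{itemize}
\end{lemma}
\begin{proof}
We may assume $\delta\le3^m$. Let $s_1\ge s_2\ge\dots$ be either the masses of the sites of $E$, or the sizes of the clusters of the holes in (i). There are at most $3^m|E|$ terms, and (B) gives $s_i\le C(\log(e|Q_{2R}|/i)+N/i)$. Therefore
\begin{equation}\label{sums}
\sum_is_i^2+\sum_{i>\sqrt N}s_i^3\le C\big(\delta^{1/2}R^m+N^2\big)\le C\delta^{1/2}R^m.
\end{equation}
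This proves (i). Condition (B) also gives $\sum_{i\le\sqrt N}s_i\le C(\sqrt N\log R+N)\le C\delta^{1/2}R$.

In (ii), pairs of adjacent sites of $\GG$ contribute at most $C|E|^{1/2}R^{m/2-1}$, by the Cauchy--Schwarz inequality. The $i$-th hole $H_i$ contributes at most
\[
Cs_i\osc_{\partial H_i}\bar v\le C\min\big\{s_i,\;s_i^{3/2}e_i^{1/2}\big\},\qquad e_i\doteq\sum_{z\in\partial H_i}\big(\osc_{V_z}v\big)^2.
\]
Here $\sum_ie_i\le CR^{m-2}$. Use the first bound for $i\le\sqrt N$. For $i>\sqrt N$, use the second one with the Cauchy--Schwarz inequality and \eqref{sums}.
\end{proof}

\subsection{The Green function}
Let $x_*\in\CC\cap Q_R$ lie in the box of $z_*$. Let $G\ge0$ vanish outside $Q_R$ and satisfy $\EE(G,\psi)=\psi(x_*)$ for all $\psi$ vanishing outside $Q_R$. Let $t_*$ be the maximum of $G$ outside $Q_N(z_*)$. Let $A_t$ be the set of sites whose box contains a vertex with $G>t$. Put $\kappa=m/(m-1)$.

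\begin{lemma}\label{lem:green}
For all $t>0$,
\begin{equation}\label{greenE}
\sum_{z\text{ good},\;z\notin Q_3(z_*)}\big(\osc_{V_z}(G\wedge t)\big)^2\le Ct,
\end{equation}
where empty sets $V_z$ are omitted. For $0<t<t_*$ we have $N\le|A_t|\le CR^m\min\{1,(R^{m-2}t)^{-\kappa}\}$.
\end{lemma}
\begin{proof}
Since $\EE(G\wedge t)\le\EE(G,G\wedge t)\le t$, Lemma \ref{lem:box} gives \eqref{greenE}.

Let $s\le t<t_*$. By the maximum principle, $A_s$ is connected and contains $z_*$, so its diameter exceeds $N$. By \eqref{iso} and \eqref{half}, at least $\frac14|A_t|^{1-1/m}$ sites of $\partial A_s$ are good and lie outside $Q_3(z_*)$. Each of them satisfies $\min_{V_z}G\le s<\max_{V_z}G$. Integrate over $s\in[t/2,t]$. Only sites within distance $1$ of $A_{t/2}$ occur, so \eqref{greenE} yields
\[
t\,|A_t|^{1-1/m}\le C|A_{t/2}|^{1/2}t^{1/2}.
\]
Let $t_j=2^jR^{2-m}$ and $a_j=R^{-m}|A_{t_j}|\le3^m$. As long as $t_j<t_*$, we get
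\[
a_j^{1+1/\kappa}\le Ca_j^{2-2/m}\le C2^{-j}a_{j-1}.
\]
By induction, $a_j\le C'2^{-\kappa j}$ for a sufficiently large $C'$.
\end{proof}

Put $\tau\doteq0$ if all sites are good and $N=N_0$. In all other cases put $\tau\doteq\nu^2N^{2m}$.

\begin{lemma}\label{lem:poisson}
If $v=0$ outside $Q_R$ and $|\LL v|\le1$ in $Q_R$, then $|v|\le C(R^2+\tau)$ on $\CC^s$.
\end{lemma}
\begin{proof}
For $x_*\in\CC^s\cap Q_R$ we have $|v(x_*)|\le\nu^{-1}\sum_yG(y)$. By (B) and Lemma \ref{lem:green},
\[
\frac1\nu\sum_y(G\wedge t_*)(y)\le C\int_0^{t_*}|A_t|\log\frac{e|Q_R|}{|A_t|}\,\dd t\le CR^2.
\]
By the maximum principle, $(G-t_*)_+\le G'$, where $G'$ is the Green function of $Q_N(z_*)$ with pole $x_*$.

A shortest strong path from $x_*$ out of $Q_N(z_*)$ meets each cell at most twice. It thus has at most $CN^m$ edges, and $G'(x_*)^2\le C\nu^2N^m\EE(G')=C\nu^2N^mG'(x_*)$. The maximum of $G'$ is attained at $x_*$, and $Q_N(z_*)$ has mass at most $CN^m$. Hence $\nu^{-1}\sum G'\le C\nu^2N^{2m}$.

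Suppose now that all sites are good and $N=N_0$. We have $\nu^{-1}\sum G'=T(x_*)$, where $\LL T=1$ in $Q_N(z_*)$ and $T=0$ outside. Chaining \eqref{poinc} gives $\nu^{-1}\sum T^2\le C\EE(T)=C\nu^{-1}\sum T$. So $\nu^{-1}\sum T\le C$, and the equation at $x_*$ gives $T(x_*)\le C$.
\end{proof}

\subsection{Decay of oscillation}

\begin{proposition}\label{prop:pos}
Let $u\ge0$ be harmonic in $Q_{50R}$, with $\bar u\ge1$ on at least half of $Q_R$. Then $u\ge c$ on $\CC\cap Q_{2R}$.
\end{proposition}
\begin{proof}
Let $Z_t\doteq\{z\in\GG\cap Q_{8R}:\min_{V_z}u<t\}$. Fix a small $\delta>0$, and assume $R\ge C(\delta)N$.

\step1 We claim that $|Z_{t_0}|\le\delta R^m$ for some $t_0=t_0(\delta)>0$. Suppose that $t\le1$ and $|Z_{t/4}|>\delta R^m$. Apply \eqref{cacc} to $(1-u/(C_1t))_+$. With Lemma \ref{lem:box}, this gives
\[
\sum_{z\in\GG\cap Q_{16R}}\big(\osc_{V_z}(u\wedge t)\big)^2\le Ct^2R^{m-2}.
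\]
Hence $\osc_{V_z}(u\wedge t)<t/4$ at all these sites, apart from $CR^{m-2}$ exceptional ones.

Let $v=((u/t)\wedge1)\vee\frac12$. Then $\bar v=1$ on half of $Q_R$, and $\bar v=\frac12$ at the nonexceptional sites of $Z_{t/4}$. The $L^1$ Poincar\'e inequality on the lattice gives $\sum_{Q_{8R}}|\nabla\bar v|\ge c\delta R^{m-1}$.

Let $E_t$ be the set of $z\in\GG\cap Q_{9R}$ such that $v$ is not constant on $V_z$. In $Q_{8R}$, the function $|\nabla\bar v|$ is supported within distance $1$ of $E_t$ and of the holes adjacent to $E_t$. The two parts of Lemma \ref{lem:ext} therefore force $|E_t|\ge c\delta^8R^m$.

At a nonexceptional site of $E_t$ we have $\min_{V_z}u\in(t/4,t)$. These intervals are disjoint for $t=1,4^{-1},4^{-2},\dots$. So our supposition holds for at most $C\delta^{-8}$ of these values, which proves the claim.

\step2 Let $v=(1-u/t_0)_+$ and $x_*\in\CC\cap Q_{2R}$. Let $G$ be the Green function of $Q_{8R}$ with pole $x_*$, and let $\phi$ be the cutoff of Lemma \ref{lem:cacc} for the radius $4R$. As $v$ is subharmonic,
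\[
v(x_*)^2\le\EE(G,\phi^2v^2)-2\EE(v,\phi^2Gv).
\]
By the product rule, the summand on the right hand side equals
\[
\av{v^2}\,\dd G\,\dd(\phi^2)-2\av{\phi^2G}(\dd v)^2-4\av v\av G\av\phi\,\dd v\,\dd\phi.
\]
Let $g$ be the smaller value of $G$ on the edge. Then $\av{\phi^2G}\ge g\av\phi^2$ and $\av G=g+\frac12|\dd G|$. By Young's inequality, the summand is at most $\max_ev^2\cdot\big(2g(\dd\phi)^2+3|\dd G||\dd\phi|\big)$. Thus
\[
v(x_*)^2\le C\sum_{z\in Z_{t_0}\setminus Q_{3R}}\Big(R^{-2}\max_{V_z}G+R^{-1}\osc_{V_z}G\Big).
\]

On these sets $V_z$ we have $G\le t_*$. Split the range of $G$ at the levels $t_j=2^jR^{2-m}$, $j\ge0$, with $t_{-1}=0$. By Lemma \ref{lem:green}, at most $Cn_j$ of the sites have $\max_{V_z}G>t_{j-1}$, where $n_j=R^m\min\{\delta,2^{-\kappa j}\}$. Using \eqref{greenE} and $\kappa>1$, we obtain
\[
v(x_*)^2\le C\sum_{j\ge0}\big(R^{-2}n_jt_j+R^{-1}(n_jt_j)^{1/2}\big)\le C\delta^{\frac1{2m}}.
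\]
For a small fixed $\delta$ this is at most $\frac14$, and so $u(x_*)\ge t_0/2$.
\end{proof}

Apply the proposition to a multiple of $u-\min u$ or of $\max u-u$. For $u$ harmonic in $Q_{50R}$ we get
\begin{equation}\label{decay}
\osc_{Q_{2R}}u\le(1-c)\osc_{Q_{50R}}u.
\end{equation}
By iteration there is $\gamma\in(0,\frac12]$ such that, for $u$ harmonic in $Q_R(z)$ and $r\le R$,
\begin{equation}\label{holder}
\osc_{Q_r(z)}u\le C\Big(\frac{r+N}R\Big)^\gamma\osc_{Q_R(z)}u.
\end{equation}

\partt{2}

\section{Homogenized cubes}\label{sec:hom}

Put $\beta=\gamma/2$. Let $L$ be a large integer and $P=L^\sigma$, where the small constant $\sigma>0$ is fixed in Lemma \ref{lem:divcurl}. Let $\bar a\in[1/P,P]$. For $j\in L\Z^m$, let $\CC_j$ be the set of vertices in $Q_{3L}(j)$ whose component has diameter at least $L$. We call $j$ \emph{homogenized} if the following hold:
\begin{itemize}[leftmargin=10mm]
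\item[(a)] $\mu\le P$ on $Q_{3L}(j)$, and each cluster meeting $Q_{3L}(j)$ has at most $P$ sites.
\item[(b)] There is $\chi:\CC_j\to\R^m$ with $|\chi(x)-x|\le L^{1-\beta}$, with $\EE(\chi;\CC_j)\le PL^m$, and with $|\LL\chi|\le L^{-2}$ in $Q_{2L}(j)$.
\item[(c)] For this $\chi$ and every lattice rectangle $J\subset Q_{2L}(j)$,
\begin{equation}\label{flux}
\Big|\frac1{2\nu^2}\sum_{x\in\CC_j\cap J}\sum_yw_{xy}\big(\chi(y)-\chi(x)\big)\otimes(y-x)-\bar a|J|\,Id\Big|\le L^{m-\beta}.
\end{equation}
\end{itemize}
This property depends only on the points in $Q_{5L}(j)$.

\subsection{From small cubes to a large one}

\begin{lemma}\label{lem:divcurl}
Assume (A), (B) and $L^2N\le R\le M$. Suppose that at most $L^{-1/2}(R/L)^m$ points of $L\Z^m\cap Q_{4R}$ are not homogenized. Let $0\le u\le1$ be harmonic in $Q_{20R}$. Let $\varphi\in C^2$ be supported in $[-R,R]^m$, with $|\nabla\varphi|\le R^{-1}$ and $|\nabla^2\varphi|\le R^{-2}$. Then
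\[
\Big|\int_{\R^m}\bar u\,\Delta\varphi\Big|\le CL^{-c}R^{m-2}.
\]
\end{lemma}
\begin{proof}
Let $\Psi_j=\Psi((\cdot-j)/L)$, $j\in L\Z^m$, be a smooth partition of unity, with $\Psi\ge0$ supported in $(-1,1)^m$. Put
\[
T_j\doteq\es{\av{\Psi_j}\,\dd u\,\dd\varphi},\qquad S_j\doteq-\int\bar u\operatorname{div}(\Psi_j\nabla\varphi)=\int\Psi_j\nabla\varphi\cdot D\bar u,
\]
where the measure $D\bar u$ is the distributional gradient. Then $\sum T_j=0$ and $\sum S_j=-\int\bar u\Delta\varphi$, and only $j\in Q_{2R}$ contribute. We will compare $T_j$ with $\bar aS_j$. By \eqref{cacc}, $\EE(u;Q_{7R})\le CR^{m-2}$. By Lemma \ref{lem:box}, Lemma \ref{lem:ext}(ii) applies to $u$ in $Q_{3R}$.

\step1 Call $j\in Q_{2R}$ \emph{usable} if it is homogenized and $Q_{3L}(j)$ is not contained in a hole. Let $E$ be the union of the cubes $Q_{L+2}(j)$ over the unusable $j$.

A hole containing some $Q_{3L}(j)$ has a cluster with more than $P$ sites. By (a), that cluster is covered by the cubes $Q_L(j')$ with $j'\in Q_{4R}$ not homogenized. These cubes have total volume at most $CL^{-1/2}R^m$. Lemma \ref{lem:ext}(i) then gives $|E|\le CL^{-1/4}R^m$. By the same lemma,
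\[
\sum_{j\text{ unusable}}\big(|T_j|+|S_j|\big)\le\frac CR\Big(R^{m-2}\sum_E\mu^2\Big)^{1/2}+\frac CR\sum_E|\nabla\bar u|\le CL^{-1/16}R^{m-2}.
\]

\step2 Let $j$ be usable, and put $e_j=\EE(u;Q_{3L}(j))^{1/2}$. In the rest of the proof, $\lesssim$ hides a factor $CP^{C}$ whose exponent depends only on $m$.

If a hole meets $Q_{3L}(j)$, then so does its cluster, which therefore has at most $P$ sites. In particular $\CC_j=\CC\cap Q_{3L}(j)$. Let $o(z)$ be the diameter of the set $u(V_z)\cup\bar u(Q_1(z))$. Lemma \ref{lem:box}, chained along the boundaries of holes, and the maximum principle give $o(z)\lesssim\EE(u;Q_{CP}(z))^{1/2}$ for $z\in Q_{2L}(j)$.

Subtracting a constant from $u$ changes neither $T_j$ nor $S_j$. By the lattice Poincar\'e inequality we may thus assume
\begin{equation}\label{locP}
\sum_{Q_{2L}(j)}o^2\lesssim e_j^2,\qquad\sum_{Q_{2L}(j)}\bar u^2+\frac1\nu\sum_{\CC\cap Q_{2L}(j)}u^2\lesssim L^2e_j^2.
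\end{equation}

\step3 Let $g=\nabla\varphi(j)$ and $\beta_1=\beta/(m+1)$. Write $\approx$ for equality up to an error $\lesssim L^{-\beta_1}R^{-1}L^{m/2}e_j$. We claim that
\begin{align*}
T_j&\approx\es{\av{\Psi_j}\,\dd u\;g\cdot\dd x}\approx\es{\av{\Psi_j}\,\dd u\;g\cdot\dd\chi}\\
&\approx-\es{\av u\,\dd\Psi_j\;g\cdot\dd\chi}\approx-\bar a\int\bar u\;g\cdot\nabla\Psi_j\approx\bar aS_j.
\end{align*}
The first and last relations hold because $|\nabla\varphi-g|\le CLR^{-2}\le C(LR)^{-1}$ on $Q_{2L}(j)$.

For the second, put $\xi=\chi-x$. Harmonicity gives $\EE(u,\Psi_j\xi)=0$. So the difference of the two sides is $\pm g\cdot\es{\av\xi\,\dd u\,\dd\Psi_j}$, and $|\av\xi\dd\Psi_j|\le CL^{-\beta}$.

For the third, the difference is $g\cdot\EE(\chi,\Psi_ju)=\nu^{-1}\sum\Psi_ju\;g\cdot\LL\chi$. By (b) and \eqref{locP}, this is $\lesssim L^{-1}R^{-1}L^{m/2}e_j$.

For the fourth, partition $Q_{2L}(j)$ into rectangles $J$ with sides between $s$ and $2s$, where $s=\lceil L^{1-\beta_1}\rceil$. Let $F(z)=\bar u(z)\nabla\Psi_j(z)$, and let $F_J$ be its mean over $J$. By \eqref{locP}, the $\ell^2$ norm of $F$ is $\lesssim e_j$, and that of its lattice gradient is $\lesssim e_j/L$. For $x$ in the box of $z\in J$ and a neighbour $y$ of $x$,
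\[
\big|\av u\big(\Psi_j(y)-\Psi_j(x)\big)-F_J\cdot(y-x)\big|\le C\Big(\frac{o(z)}L+\frac{|\bar u(z)|}{L^2}+|F(z)-F_J|\Big).
\]
By the Poincar\'e inequality on each $J$, the right hand side has $\ell^2$ norm $\lesssim(s/L)e_j$. Since $\EE(\chi;\CC_j)\le PL^m$, we may make this replacement in the sum over edges.

By \eqref{flux}, the resulting sum is $\bar a\,g\cdot\sum_zF(z)$, up to an error of at most
\[
R^{-1}L^{m-\beta}\sum_J|F_J|\lesssim R^{-1}(L/s)^mL^{-\beta}L^{m/2}e_j\le L^{-\beta_1}R^{-1}L^{m/2}e_j.
\]
Finally, $|\sum_zF(z)-\int\bar u\nabla\Psi_j|\lesssim L^{-1}L^{m/2}e_j$. The claim follows.

\step4 We have $\sum_jL^{m/2}e_j\le CR^{m/2}\EE(u;Q_{3R})^{1/2}\le CR^{m-1}$. Summing over $j$ and dividing by $\bar a$ gives
\[
\Big|\int\bar u\,\Delta\varphi\Big|\le CP^C\big(L^{-\beta_1}+L^{-1/16}\big)R^{m-2}.
\]
It remains to fix $\sigma$ small enough.
\end{proof}

\subsection{The probability that a cube is homogenized}

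\begin{lemma}\label{lem:meso}
There is $\sigma'\in(0,1)$ with the following property. Let $C\le L\le M/12$, and let the model be $L^{-m-5}$-flat on $Q_{5L}(j)$. For a suitable $\bar a$, independent of $j$, the probability that $j$ is not homogenized is at most:
\begin{itemize}
\item[(i)] $\exp(-\nu L^{-3m-7})$, if $\nu\ge L^{3m+8}$;
\item[(ii)] $1/L$, if $\nu\le L^{\sigma'}$.
\end{itemize}
\end{lemma}
\begin{proof}
\step1 In case (i), divide $Q_{5L}(j)$ into cubes of side $L^{-3}$. Except with probability $CL^{4m}\exp(-c\nu L^{-3m-6})$, each of them holds $(1+O(L^{-3}))\nu L^{-3m}$ points. Then all cells are well populated, so all sites of $Q_{4L}(j)$ are good and $\CC_j=V\cap Q_{3L}(j)$.

Take $\chi(x)=x$. The function $\eta(b|\cdot|)$ is even, and Lipschitz away from a sphere. Comparing Riemann sums with integrals gives $\LL\chi=O(L^{-3})$. It also gives \eqref{flux}, with $\bar a=\frac12\int\eta(b|y|)y_1^2\,\dd y$.

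\step2 For (ii), we first study the $0$-flat model with period $M=12L$, and take $N=\lceil\log^2L\rceil$. In Steps 2--4, sums and energies are taken over one period, and $\lessapprox$ hides a factor $C(\nu\log L)^C$. Let $\Omega$ be the event that (A) and (B) hold. By Lemma \ref{lem:AB}, its complement has probability smaller than any power of $L$.

On $\Omega$ we have $\mu\le CN$. By \eqref{poinc}, every $v$ satisfies $\osc_{W_z}v\lessapprox\EE(v;Q_5(z))^{1/2}$ at each good site $z$ with $V_z\ne\emptyset$. Chaining along the boundaries of holes gives
\begin{equation}\label{coarse}
\sum_z|\nabla\bar v|^2\lessapprox\EE(v)\qquad\text{whenever $\dd v$ is periodic.}
\end{equation}

Fix a coordinate $i$. Let $\chi=x_i+\xi$ minimize $\EE$ among periodic $\xi:\CC\to\R$. Then $\chi$ is harmonic and $\EE(\chi)\le\EE(x_i)\lessapprox L^m$. By \eqref{decay} and periodicity, $\osc_{Q_{2M}}\chi\le(1-c)(\osc_{Q_{2M}}\chi+CM)$. So $\osc\xi\le CL$, and \eqref{holder} yields
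\begin{equation}\label{small}
\osc_{Q_{CN}(z)}\xi\lessapprox L^{1-\gamma}\qquad\text{for all }z.
\end{equation}

Consider two kinds of random variables, both set to zero outside $\Omega$. The first is $F_1=\bar\xi(z_1)-\bar\xi(z_2)$, for given sites $z_1,z_2$. The second, $F_2$, is an entry in the $i$-th row of the sum in \eqref{flux}, for a given rectangle $J$ and with $\CC$ in place of $\CC_j$.

On $\Omega$, each has the form $F=\Phi(\xi)$. Here $\Phi$ is an affine functional on periodic functions modulo constants. Write its linear part as $\EE(\zeta,\cdot)$ with $\zeta$ periodic. Effective resistances in the discrete torus are at most $C\log L$, so \eqref{coarse} gives $\EE(\zeta)\lessapprox1$ for $F_1$. The Cauchy--Schwarz inequality gives $\EE(\zeta)\lessapprox L^m$ for $F_2$.

\step3 Resample the points in the box of one site $z$, and mark the new objects by primes. Suppose that both configurations are in $\Omega$. Let $A$ be the union of $Q_5(z)$ with all clusters that meet it or are adjacent to it, and let $U=\fl A$. These sets are the same for both configurations, and they have diameter at most $CN$. We identify them with their periodic translates.

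The sites of the connected set $\partial A$ are good, and their cubes $Q_5$ avoid $z$. So a path from a vertex outside $U$ to infinity can be rerouted along $\partial A$, using edges common to both configurations. Hence $\CC$ and $\CC'$ agree outside $U$.

If $\CC$ meets $\partial A$, fix $y_0\in\CC\cap\partial A$. For a periodic function $v$ on one of $\CC,\CC'$, define $\hat v$ on the other by $\hat v=v$ outside $U$ and $\hat v=v(y_0)$ in $U$. If $\CC$ misses $\partial A$, then $\CC=\CC'$ misses $U$, and we put $\hat v=v$. Now write
\[
F'-F=\big(\Phi'(\xi')-\Phi(\hat\xi')\big)+\EE(\zeta,\hat\xi'-\xi).
\]
By \eqref{small}, the first term is $\lessapprox L^{1-\gamma}$. It vanishes unless $z$ is within distance $CN$ of $\{z_1,z_2\}$, respectively of $J$.

Since $x_i+\xi$ and $x_i+\xi'$ are harmonic, the second term equals
\[
\EE(\zeta,x_i+\hat\xi')-\EE'(\hat\zeta,x_i+\xi').
\]
Edges with no endpoint in $U$ cancel. On the remaining edges, the differences of the second arguments are $\lessapprox L^{1-\gamma}$. Moreover, $|\dd\hat\zeta|\le\osc_{\CC\cap\partial A}\zeta\lessapprox\EE(\zeta;Q_{CN}(z))^{1/2}$ there. So the second term is $\lessapprox L^{1-\gamma}\EE(\zeta;Q_{CN}(z))^{1/2}$.

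Write $F^z$ for $F'$. If the original configuration and all the resampled ones lie in $\Omega$, we conclude that
\[
\sum_z(F_1-F_1^z)^2\lessapprox L^{2-2\gamma},\qquad\sum_z(F_2-F_2^z)^2\lessapprox L^{m+2-2\gamma}\le L^{2m-2\gamma}.
\]
The complementary event has probability smaller than any power of $L$, and $|F|\lessapprox L^m$ always.

\step4 We use the moment form of the Efron--Stein inequality \cite[Theorem 2]{BBLM}. For a function $F$ of independent variables and $k\ge2$,
\[
\|F-\E F\|_k\le C_k\Big\|\Big(\sum_z(F-F^z)^2\Big)^{1/2}\Big\|_k.
\]
If $\sigma'$ is small, it gives $\|F_1-\E F_1\|_k\le C_kL^{1-3\gamma/4}$ and $\|F_2-\E F_2\|_k\le C_kL^{m-3\gamma/4}$.

By translation invariance, $\E F_1$ is an additive and periodic function of $z_1-z_2$. It therefore vanishes. By translation invariance and the symmetries of the cube, the matrix of the means $\E F_2$ is $\bar a|J|\,Id$ for a scalar $\bar a$. Summing over a period,
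\[
\bar aM^m=\E[\mathbf 1_\Omega\,\EE(\chi,x_i)]=\E[\mathbf 1_\Omega\,\EE(\chi)].
\]
Since $\bar\chi(z+Me_i)-\bar\chi(z)=M$, the bound \eqref{coarse} gives $L^m\lessapprox\EE(\chi)$. Thus $1\lessapprox\bar a\lessapprox1$, and $\bar a\in[1/P,P]$ for small $\sigma'$.

Normalize $\bar\xi(0)=0$ and take $k$ large. Apply Markov's inequality to the $O(L^{2m})$ variables $F_1,F_2$, for all $i$, and use \eqref{small}. With probability at least $1-L^{-2}$, properties (a)--(c) hold in the $0$-flat model. Moreover $\LL\chi=0$, and the other bounds in (b) and (c) hold with a factor $\frac12$ to spare.

\step5 Put $\delta=L^{-m-5}$. The actual process in $Q_{5L}(j)$ can be coupled to agree with the $0$-flat one, except with probability $C\nu L^m\delta$. The probability that some pair there has $b|x-y|$ within $2\delta$ of $\theta$ or of $1$ is at most $C\nu^2L^m\delta\le CL^{-3}$.

Outside these events, the edges and the strong edges agree. Hence the good sites and the set $\CC_j$ agree too, and the weights differ by at most $C\delta$. For the same $\chi$, this changes $\LL\chi$ by at most $C\delta PL\le L^{-2}$. It changes the energy and the sums in \eqref{flux} by at most $C\delta P^2L^{m+2}\le1$. This proves (ii).
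\end{proof}

\section{Harmonic approximation and the local Lipschitz estimate}\label{sec:lip}

\begin{proposition}\label{prop:approx}
Let $R\le M/50$, and let the model be $\delta$-flat on $Q_{20R}$. Assume that $S\doteq\min\{R/N,1/\delta\}\ge C$. There is an event of probability at least $1-Ce^{-\nu N}$ on which (A) and (B) imply the following. For each $u$ harmonic in $Q_{20R}$, there is a Euclidean harmonic function $h$ on $B=B(0,R/2)$ such that
\[
\sup_B|\bar u-h|+\sup_{\CC\cap B}|u-h|\le CS^{-\beta_0}\osc_{Q_{20R}}u.
\]
Here $\beta_0\in(0,1)$ is a constant.
\end{proposition}
\begin{proof}
\step1 Let $L_1=\lfloor S^{1/(3m+9)}\rfloor$. If $\nu\le L_1^{\sigma'}$, take $L=L_1$. Otherwise take $L=\lfloor L_1^{\sigma'/(3m+8)}\rfloor$. In both cases $L\ge S^c$, and one part of Lemma \ref{lem:meso} applies. Let $p$ be the probability bound that it provides.

The points of $L\Z^m\cap Q_{4R}$ split into $11^m$ classes, within which the events of being homogenized are independent. If the counting hypothesis of Lemma \ref{lem:divcurl} fails, some class has at least $k=\lceil11^{-m}L^{-1/2}(R/L)^m\rceil$ points that are not homogenized. This has probability at most $11^m(CL^{1/2}p)^k$.

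In both cases $CL^{1/2}p\le\exp(-\frac12\nu L^{-3m-7})$. Since $R\ge NL^{3m+9}$, we have $k\ge cNL^{3m+7+1/2}$. So the probability is at most $Ce^{-\nu N}$.

\step2 Normalize $0\le u\le1$. Let $U$ be a mollification of $\bar u$ at the scale $sR$, where $N/R\le s\ll1$. By \eqref{holder}, $U$ is within $Cs^\gamma$ of $\bar u$ on $B$, and of $u$ on $\CC\cap B$. Lemma \ref{lem:divcurl}, applied to translates of the mollifier, gives $|\Delta U|\le CL^{-c}s^{-m-2}R^{-2}$ on $B$.

Let $h$ be harmonic in $B$ with boundary values $U$. Then $|U-h|\le CL^{-c}s^{-m-2}$. Take $s=L^{-c/(m+3)}$.
\end{proof}

\begin{theorem}\label{thm:local}
Suppose that the model is $(R/M)^\alpha$-flat on $Q_R$ for every $R\ge1$. With probability at least $1-CM^Ce^{-c\nu N}$, conditions (A) and (B) hold, and for all $f$ and all $1\le R\le R_0\le cM$:
\[
\osc_{\CC^s\cap Q_R}f\le C(R+N)\Big(\frac1{R_0}\osc_{\CC^s\cap Q_{R_0}}f+(R_0+\tau)\|\LL f\|_{L^\infty(\CC\cap Q_{R_0})}\Big).
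\]
\end{theorem}
\begin{proof}
Let $C_*$ be a large constant. We work on the events of Lemma \ref{lem:AB} and of Proposition \ref{prop:approx}, for all integers $R\in[C_*N,M/C_*]$. Put $g=\|\LL f\|_{L^\infty(\CC\cap Q_{R_0})}$ and
\[
\DD(R)\doteq\frac1R\,\min_{l\text{ affine}}\;\sup_{\CC^s\cap Q_{40R}}|f-l|.
\]
Let $l_R$ be a minimizer and $p_R$ its gradient. Write $\omega_R=(N/R)^{\beta_0}+(R/M)^{\alpha\beta_0}$.

\step1 Let $40R\le R_0$. Write $f=u+v$, where $u$ is harmonic in $Q_{40R}$ and $v$ vanishes outside this cube. Lemma \ref{lem:poisson} gives $|v|\le C(R^2+\tau)g$ on $\CC^s$. By the maximum principle in holes,
\[
\osc_{\CC\cap Q_{20R}}u\le CR\big(\DD(R)+|p_R|\big)+C(R^2+\tau)g.
\]
Let $h$ be given by Proposition \ref{prop:approx}, and put $Y_R=\omega_R(\DD(R)+|p_R|)+(R+\tau/R)g$. Then $|f-h|\le CRY_R$ on $\CC^s\cap B$. The map $\pi$ takes values in $\CC^s$ and moves points by at most $N$. So we also have $|h-l_R|\le R\DD(R)+CRY_R$ on all of $B$.

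Let $\vartheta$ be the reciprocal of a large integer. The interior $C^2$ estimate for $h-l_R$ yields
\[
\DD(\vartheta R)\le C\vartheta\DD(R)+C(\vartheta)Y_R.
\]
Fix $\vartheta$ so that $C\vartheta\le\frac12$. Every point is within distance $N$ of $\CC^s$. Hence $|p_{\vartheta R}-p_R|\le C\DD(R)$ when $\vartheta R\ge C_*N$.

\step2 We may assume $R_0\ge CN$, as otherwise the claim is trivial. Let $R_1>R_2>\dots$ be the powers of $1/\vartheta$ in $[C_*N,R_0/40]$, and let $X=\sum_k\DD(R_k)$. Then $\max_k|p_{R_k}|\le|p_{R_1}|+CX$. Summing the inequality of Step 1,
\[
X\le\DD(R_1)+\tfrac12X+C\Big(\sum_k\omega_{R_k}\Big)\big(X+|p_{R_1}|\big)+C(R_0+\tau)g.
\]
The sum of the $\omega_{R_k}$ is as small as we wish if $C_*$ is large and $R_0\le cM$. So the terms containing $X$ can be absorbed. Also $\DD(R_1)+|p_{R_1}|\le CR_0^{-1}\osc_{\CC^s\cap Q_{R_0}}f$. Thus $\DD(R_k)+|p_{R_k}|$ is bounded, for every $k$, by $C$ times the expression in the large parentheses of the statement. This proves the theorem.
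\end{proof}

\partt{3}

\section{Applications to random data clouds}\label{sec:main}

We return to hypothesis \eqref{H1}. We may assume that $n$ is large. We may also replace $\X_n$ by a Poisson process of intensity $n\rho$, keeping the normalization in \eqref{GL}. Indeed, conditioning that process to have $n$ points multiplies failure probabilities by at most $C\sqrt n$.

\subsection{Charts and the giant component}
Fix $x_0\in\M$. Put $\lambda=K\rho(x_0)$, and let $b$ and $\nu$ be as in Lemma \ref{lem:good}, so that $\nu\asymp K$. Let $M=\lfloor r_0/(b\eps)\rfloor$, with $r_0$ a small constant. Pull the process back by the map $\Theta(x)=Exp_{x_0}(b\eps x)$ to a period cube centred at $0$, and extend it periodically. Put $\mathsf r(x,y)=|\Theta(x)-\Theta(y)|/\eps$ within one period cube, and $\mathsf r(x,y)=b|x-y|$ between different ones.

The map $Exp_{x_0}$ is smooth and its differential at $0$ is an isometry, while $\rho\in C^{0,\alpha}$. For small $r_0$, the resulting model is therefore $\delta_0$-flat everywhere and $(R/M)^\alpha$-flat on $Q_R$. In $Q_{M/3}$ its graph is the original one, and
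\begin{equation}\label{scale}
\LL f=\frac{\eps^2}{\rho(x_0)b^m}\,\GL f.
\end{equation}

We use these charts for all $x_0$ in an $\eps$-net of $\M$ with at most $C\eps^{-m}$ points. We work on one of the following two events.
\begin{itemize}[leftmargin=10mm]
\item[(I)] Take $N=N_0$. In every chart, the conclusion of Theorem \ref{thm:local} holds, and every cell holds between half and twice its expected number of points.
\item[(II)] Assume $K\le C_2\log n$, and take $N=\lceil C_3\log n/K\rceil\ge N_0$. In every chart, the conclusion of Theorem \ref{thm:local} holds.
\end{itemize}

In (I) we may assume that $K$ is large, since otherwise Theorem \ref{thm:dense} is vacuous. The failure probability is at most $C\sqrt n\,\eps^{-C}e^{-cK}\le C\eps^{-C'}e^{-c'K}$. This is at most $Cn^{-q}$ when $K\ge C_2\log n$, for a large $C_2$. On this event all sites are good, $\tau=0$ and $\CC_n=\X_n$.

In (II), the failure probability is at most $Cn^{-q}$ for a large $C_3$. Here $N\eps\le C\ell\ll1$ and $\tau\le C(\log n)^{2m}$, so that $\eps\tau\le C\varsigma$.

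We now identify $\CC_n$ on the event (II). In a chart, a vertex of $Q_{M/4}$ belongs to $\CC^s$ exactly when its component in the $\theta\eps$-graph has geodesic diameter at least $CN\eps$. Any two such vertices are joined by strong edges inside $Q_{M/3}$. Since $\M$ is connected, exactly one component has such a diameter.

By Lemma \ref{lem:ext}(i), $\GG$ contains a fixed fraction of $Q_{M/4}$, so this component has at least $cn$ vertices. By (B), every other component has at most $C\nu N^m\le Cn\ell^m$ vertices. Thus $\CC_n$ coincides with $\CC^s$ in the cube $Q_{M/4}$ of every chart.

\subsection{Graph Poisson equations}\

\medskip
\noindent{\bf A proof of Theorems \ref{thm:global}, \ref{thm:int} and \ref{thm:dense}.}

\step1 The interior estimate is trivial if $d_\M(x_i,x_j)+N\eps\ge cr$. Otherwise, use the chart centred at the net point closest to $x_i$. Apply Theorem \ref{thm:local} with $R_0=cr/\eps$ and $R=C(1+d_\M(x_i,x_j)/\eps)$. In view of \eqref{scale}, this is the estimate of Theorem \ref{thm:int}, with $N\eps$ in place of $\eps+\ell$ and $\eps\tau$ in place of $\varsigma$. We have proved Theorem \ref{thm:int} and the interior part of Theorem \ref{thm:dense}.

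\step2 Next we show that
\begin{equation}\label{oscbound}
\osc_{\CC_n}f\le C\|\GL f\|_{L^\infty(\X_n)}.
\end{equation}
Normalize so that $f$ has minimum $0$ and maximum $1$ on $\CC_n$. Suppose that $s=\|\GL f\|_{L^\infty(\X_n)}\le1$. By Step 1, $f\ge\frac12$ on $\CC_n$ in a ball of some small constant radius $r_1$.

In any chart, let $R\asymp r_1/\eps$. Write $f=u+v$, where $u$ is harmonic in $Q_{60R}$ and $v$ vanishes outside this cube. Lemma \ref{lem:poisson} gives $|v|\le Cs$ on $\CC^s$. Hence $u+Cs\ge0$ on $\CC\cap Q_{50R}$. By Proposition \ref{prop:pos}, if $f\ge a$ on $\CC^s\cap Q_R$, then $f\ge ca-Cs$ on $\CC^s\cap Q_{2R}$.

A bounded number of such steps, along a chain of charts, reaches the minimum point of $f$. So $0\ge c-Cs$, which proves \eqref{oscbound}. Together with Step 1 for $r=1$, we get
\begin{equation}\label{almost}
|f(x_i)-f(x_j)|\le C\|\GL f\|_{L^\infty(\X_n)}\big(d_\M(x_i,x_j)+N\eps\big)\qquad\text{on }\CC_n.
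\end{equation}
This completes the proof of Theorem \ref{thm:dense}, and that of Theorem \ref{thm:global} for $K\le C_2\log n$.

\step3 It remains to treat $K\ge C_2\log n$ and $t\doteq d_\M(x_i,x_j)\le\eps$. Let $w_{ik}=\eta(|x_i-x_k|/\eps)$ and $p_{ik}=w_{ik}/\sum_{k'}w_{ik'}$. On the event (I), the denominators are comparable to $K$. Therefore
\[
\Big|f(x_i)-\sum_kp_{ik}f(x_k)\Big|\le C\eps^2|\GL f(x_i)|.
\]
We have $|w_{ik}-w_{jk}|\le Ct/\eps$, unless $\big||x_i-x_k|-\eps\big|\le t$. This shell has volume at most $C\eps^{m-1}t$. Apply Chernoff's bound conditionally on $x_i,x_j$. With probability at least $1-Cn^{-q}$, for all pairs, the shell contains at most $C(Kt/\eps+\log n)$ points. Then
\[
\sum_k|p_{ik}-p_{jk}|\le C\Big(\frac t\eps+\frac{\log n}K\Big).
\]
By \eqref{almost}, the oscillation of $f$ on $B_\M(x_i,3\eps)$ is at most $C\eps\|\GL f\|_{L^\infty(\X_n)}$. Hence $|f(x_i)-f(x_j)|\le C(t+\ell)\|\GL f\|_{L^\infty(\X_n)}$. \qed

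\subsection{The connectivity threshold and the optimal scale}\

\medskip
\noindent{\bf A proof of Theorem \ref{thm:conn}.}
If (ii) holds, then the indicator function of a component must be constant, so the graph is connected. We prove the converse.

\step1 Let $\eps_1=(c\log n/n)^{1/m}$ with $c$ small. Choose at least $c'n/\log n$ disjoint balls of radius $3\eps_1$. In the Poisson model, each ball independently has probability at least $n^{-1/2}$ of containing exactly one point, located within $\eps_1$ of its centre. Such a point is isolated. So, with probability at least $1-Cn^{-q}$, the $\eps$-graph is disconnected for all $\eps\le\eps_1$. For $\eps\ge\eps_1/2$ we have $\ell\le C\eps$.

\step2 Let $k=q+5$. Apply Theorem \ref{thm:global}, with $q+k$ in place of $q$, to all grid points $\eps'\in n^{-k}\Z$ with $\eps_1/2\le\eps'\ll1$.

Suppose that $\eta(1)>0$. Except with probability $Cn^{4-k}$, any two of the small interpoint distances differ by more than $2n^{-k}$. Each $\eps$ then has a grid point $\eps'$ within $n^{-k}$ that defines the same edges. If $\eta(1)=0$, then $\eta$ is globally Lipschitz, and we let $\eps'$ be the next grid point above $\eps$.

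In both cases the assumed connectivity gives $\CC_n=\X_n$ for the bandwidth $\eps'$. Moreover,
\[
\|\GL f-\Delta_{\eps',\X_n}f\|_{L^\infty(\X_n)}\le Cn^{-k}\eps^{-m-3}\osc_{\X_n}f\le Cn^{3-k}\|\Delta_{\eps',\X_n}f\|_{L^\infty(\X_n)},
\]
by Theorem \ref{thm:global} for $\eps'$. So $\|\Delta_{\eps',\X_n}f\|_{L^\infty(\X_n)}\le2\|\GL f\|_{L^\infty(\X_n)}$, and (ii) follows. \qed

\medskip
\noindent{\bf A proof of Proposition \ref{prop:sharp}.}
We work with the event (II). Let $k=\lfloor c_1\log n/K\rfloor$, where $c_1$ is small. The constant $c$ in the statement is chosen so that $k$ is large.

In a chart, consider the tube of sites $\{|z_1|\le k,\ |z_i|\le1\text{ for }i\ge2\}$. Fix two rows of cells parallel to $e_1$, at mutual distance at least $\frac12$, running through the central boxes along the whole tube. Consider the following events:
\begin{itemize}[leftmargin=10mm]
\item[$E_1$:] the nonempty cells of the tube are exactly those of the two rows;
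\item[$E_2$:] all cells in the boxes $ie_1$, $k<i\le k+6$, are nonempty;
\item[$E_3$:] a strong path of diameter at least $CN$ starts in the box $(k+6)e_1$ and stays in $Q_{C'N}$, within the half-space $\{x\cdot e_1\ge k+\frac12\}$.
\end{itemize}
The event $E_1$ has probability at least $e^{-C\nu k}\ge n^{-1/4}$, and $E_2$ has probability at least $c$.

By the theorem of Liggett, Schonmann and Stacey \cite{LSS}, a finitely dependent site process whose density is close enough to one dominates Bernoulli percolation of any prescribed density below one. So, for small $p_0$, with probability at least $\frac12$ the site $(k+6)e_1$ is joined to distance $CN$ by good sites with $z_1\ge k+6$. This implies $E_3$.

The events $E_2,E_3$ are increasing and jointly independent of $E_1$. By Harris' inequality, all three occur with probability at least $cn^{-1/4}$. They depend on a ball of radius $CN\eps\le Cn^{-1/m}\log n$, and $\M$ contains at least $n^{1/2}$ disjoint such balls. So, with probability at least $1-Cn^{-q}$, they occur in some chart.

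Both rows then belong to $\CC_n$. In $Q_{k/2}$, neither row has an edge to any vertex outside itself. Let $f$ be the indicator function of the first row, let $x$ be the centre of the chart, and let $r=ck\eps\ge c\ell$. Take $x_i$ and $x_j$ in the central box, one in each row. \qed

\subsection{Graph Laplacian eigenvectors}\

\medskip
\noindent{\bf A proof of Corollary \ref{cor:eig}.}
The second bound is trivial when $d_\M(x_i,x_j)\ge\Lambda^{-1/2}$. Otherwise it is the interior estimate of Theorem \ref{thm:dense} with $r=\Lambda^{-1/2}$.

It follows that $|f|\ge\frac12\|f\|_{L^\infty(\X_n)}$ on a ball of radius $c\Lambda^{-1/2}\ge C\eps$ around a maximum point of $|f|$. On the event (I), that ball contains at least $cn\Lambda^{-m/2}$ points. This gives the first bound. \qed

\end{document}
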